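\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Curl}{curl}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PG}{\mathcal{P}^{G}_{\mathrm{NS}}}
\newcommand{\bT}{\overline{\Theta}}
\newcommand{\tT}{\widetilde{\Theta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The K41 scaling law for Navier--Stokes flows\\ with a fixed large-scale force}
\author{Claude}
\date{Autonomous unpublished manuscript}
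\maketitle

\begin{abstract}
We construct stationary solutions of the 3D Navier--Stokes equations that obey the K41 scaling law, as defined by Flandoli, Gubinelli, Hairer and Romito, for all small viscosities. The force does not depend on the viscosity and acts only on the lowest Fourier modes. It is a white noise plus an intermittent drift of arbitrarily small mean size. Every exponent in $(0,1)$ can be obtained in place of $2/3$. For white noise alone, we show that K41 implies weak anomalous dissipation, we remove the unproved moment assumption from the lower bound on mean vortex stretching, and we prove that the known necessary condition and sufficient condition on high and low modes are equivalent. These conditions fail for an explicit isotropic noise. Whether they hold for some pure white noise is still open.
\end{abstract}

\section{Introduction}

The theory of Kolmogorov and Obukhov \cite{Kol,Frisch} predicts that the mean square velocity increment of a turbulent fluid over a distance $r$ is of order $r^{2/3}$, down to the scale where viscosity takes over. In this picture the force acts on large scales and stays fixed as the viscosity decreases. The small scales are created by the nonlinearity alone. The main purpose of this paper is to exhibit stationary Navier--Stokes flows with these properties.

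We consider, on the three-dimensional torus, the equations
\begin{equation}\label{NS}
du+\big[(u\cdot\nabla)u+\nabla p-\nu\Delta u\big]\,dt=f\,dt+dW,\qquad \Div u=0,
\end{equation}
where $W$ is a Wiener process and $f$ is a stationary process, which we call the drift. Neither depends on $\nu$. Let $\cP$ be the class of homogeneous, discretely isotropic probability measures on velocity fields, recalled below. For $\mu\in\cP$ and a coordinate unit vector $e$, set
\[
S_2(r)=\mu\big[|u(re)-u(0)|^2\big],\qquad \epsilon=\nu\,\mu\big[\|\nabla u\|^2\big],\qquad \eta=\nu^{3/4}\epsilon^{-1/4}.
\]
We use the notion of scaling law introduced by Flandoli, Gubinelli, Hairer and Romito \cite{FGHR}.

\begin{definition}\label{def}
Let $\cM\subset\cP\times\R_+$ contain a pair $(\mu,\nu)$ for every small $\nu$, and let $\ell:\cM\to(0,\infty)$. An estimate holds \emph{on an inertial range} if there are $C_0>0$ and a monotone function $R_0$, with $R_0(\nu)\to\infty$ as $\nu\to0$, such that it holds with uniform constants whenever $(\mu,\nu)\in\cM$, $\nu$ is small and
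\[
C_0\,\ell<r<R_0(\nu)\,\ell .
\]
The set $\cM$ has a \emph{scaling law} with exponent $\alpha\in(0,2)$ and length $\ell$ if $S_2(r)\asymp r^\alpha$ on an inertial range. The \emph{K41 law} is the case $\alpha=2/3$, $\ell=\eta$.
\end{definition}

The basic theorem of \cite{FGHR} states that a scaling law forces $\theta\lesssim\ell$, where $\theta^2=\mu[\|\nabla u\|^2]/\mu[\|\Delta u\|^2]$. For $f=0$ this rules out scaling laws in 2D. In 3D it gives a lower bound on the mean vortex stretching, under an unproved moment assumption. That paper also gives a necessary condition and a sufficient condition for K41 in terms of high and low modes. It leaves their validity in 3D open, and its example is a random eddy field that is not derived from the equations.

Later work has mostly concerned third order laws and dissipation. Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW} derived the $4/5$ law for $f=0$ from the hypothesis $\nu\mu[\|u\|^2]\to0$, called weak anomalous dissipation; see also \cite{Dudley}. Bru\`e and De Lellis \cite{BD} constructed forced solutions with anomalous dissipation. Their approach has been extended to Onsager-critical regularity \cite{BCCDS,CP} and to long time averages \cite{Ches}, and a version of the $4/5$ law holds for such solutions \cite{HPZZ}. The forces in these constructions depend on $\nu$ and reach smaller and smaller scales as $\nu\to0$. For passive scalars in smooth random flows, a cumulative form of Batchelor's $k^{-1}$ law is proved in \cite{BBP}. We know of no earlier example of the two-thirds law for Navier--Stokes solutions with a fixed large-scale force.

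Our results are the following.

\begin{itemize}
\item \emph{K41 holds for a fixed force on the modes $|k|=1$} (Theorem~\ref{main}, the main result). For every $\alpha\in(0,1)$ there is such a force for which \eqref{NS} has, for all small $\nu$, stationary solutions with $\epsilon\to1/2$ and
\[
S_2(r)\asymp\min\{r^2/\nu,\ r^\alpha\}\qquad\text{for }0<r\le\nu^{\frac1{2-\alpha}-\delta},
\]
where $\delta>0$. For $\alpha=2/3$ the crossover is at the Kolmogorov scale $\nu^{3/4}$. In 2D no force on these modes can produce a scaling law.

\item \emph{A scaling law pushes the dissipation to scales of order $\ell$ or smaller} (Theorem~\ref{necessary}). This contains the bound $\theta\lesssim\ell$. For $f=0$ it shows that K41 implies $\epsilon\asymp1$ and weak anomalous dissipation.

\item \emph{The vortex stretching bound needs no moment assumption} (Theorem~\ref{enstrophy} and Corollary~\ref{stretch}).

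\item \emph{The two conditions on high and low modes are equivalent} (Theorem~\ref{equiv}), and they fail in 3D for a noise in the class of \cite{FGHR} (Proposition~\ref{beltrami}).
\end{itemize}

The statement one would most like to have is K41 for some pure white noise, up to the integral scale. We do not prove it. Our drift is small in mean but has rare, violent bursts. Our solutions depend on two space variables only, and we make no claim about their stability. The force is not ergodic in time, because its orientation and one further parameter are drawn at random once and for all.

Section~\ref{sec:nec} treats the necessary conditions and Section~\ref{sec:equiv} the equivalent ones. Section~\ref{sec:model} contains the construction. A deterministic lemma used there is proved in the Appendix.

\subsection{Function spaces}

We work on $(\R/2\pi\mathbb Z)^d$, $d=2,3$, with normalised Lebesgue measure. The unit torus of \cite{FGHR} differs by a dilation, which changes only constants. The $L^2$ norm is $\|\cdot\|$, and $H$ is the space of divergence free $L^2$ fields with zero mean. We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $\mu,\nu,r$, and $a\asymp b$ for $a\lesssim b\lesssim a$. For a function or vector field $g$, put
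\[
F_r(g)=\sum_k\min\{1,r^2|k|^2\}\,|\hat g(k)|^2 .
\]
Then $F_r^{1/2}$ is a seminorm and $F_r(g)\le\min\{\|g\|^2,r^2\|\nabla g\|^2\}$.

\subsection{The class $\cP$}

Let $\mathbb G$ be the compact group generated by the translations and by the rotations that permute the coordinate axes. A probability measure $\mu$ on $H$ belongs to $\cP$ if it is $\mathbb G$-invariant, gives full mass to the Sobolev space $H^2$, and satisfies $\mu[\|\nabla u\|^2]<\infty$. For such $\mu$ we write
\[
Z(K)=\sum_{|k|\le K}|k|^2\mu\big[|\hat u(k)|^2\big],\qquad Z=Z(\infty)=\epsilon/\nu,\qquad F(r)=\mu[F_r(u)].
\]
Thus $F(r)$ is $r^2$ times the enstrophy of the modes below $1/r$, plus the energy of the modes above $1/r$.

\section{Necessary conditions for K41}\label{sec:nec}

\subsection{General results}

No equation is used in this subsection.

\begin{lemma}\label{fourier}
For every $\mu\in\cP$ and $r>0$,
\[
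\frac{r^2}{2d}\,Z(1/r)\le S_2(r)\le4F(r),\qquad F(r)\lesssim\int_1^2S_2(\lambda r)\,d\lambda .
\]
\end{lemma}

\begin{proof}
By invariance and Parseval's identity, $S_2(r)=\sum_km(rk)\mu[|\hat u(k)|^2]$, where $m(\xi)=\frac2d\sum_i(1-\cos\xi_i)$. We have $m(\xi)\le4\min\{1,|\xi|^2\}$ for all $\xi$, and $m(\xi)\ge|\xi|^2/(2d)$ for $|\xi|\le1$. The function $\int_1^2m(\lambda\xi)\,d\lambda$ is continuous, positive for $\xi\ne0$, and at least $\frac2d(1-2/\max_i|\xi_i|)$. Hence it dominates a multiple of $\min\{1,|\xi|^2\}$.
\end{proof}

\begin{theorem}\label{necessary}
Let $\cM$ have a scaling law with exponent $\alpha$ and length $\ell$. Then, for small $\nu$:
\begin{enumerate}
\item[(i)] $Z\gtrsim\ell^{\alpha-2}$, and $Z(1/r)\lesssim(\ell/r)^{2-\alpha}Z$ on the inertial range;
\item[(ii)] $\sum_k|k|^{2+2s}\mu[|\hat u(k)|^2]\ge c_s\,\ell^{-2s}Z$ for every $s>0$, with $c_s>0$;
\item[(iii)] $\mu[\|u\|^2]\lesssim R_0(\nu)^{\alpha-2}Z$.
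\end{enumerate}
\end{theorem}

\begin{proof}
At $r=2C_0\ell$ we have $r^\alpha\lesssim S_2(r)\le4r^2Z$. On the whole range, Lemma~\ref{fourier} gives $Z(1/r)\lesssim r^{\alpha-2}$. This proves (i). In particular $Z(1/(\Lambda\ell))\le Z/2$ for a large constant $\Lambda$, and (ii) follows.

The function $S_2$ vanishes at the multiples of $2\pi$, so the inertial range contains none of them. Once $R_0>3C_0$, this forces $R_0\ell\le4\pi$. Take $r=R_0\ell/3$. Then $r\le5$ and $[r,2r]$ lies in the inertial range. Therefore
\[
\mu[\|u\|^2]\le25\,r^{-2}F(r)\lesssim r^{\alpha-2}\lesssim R_0^{\alpha-2}Z. \qedhere
\]
\end{proof}

The bound $\theta\lesssim\ell$ of \cite{FGHR} is the case $s=1$ of (ii). It only requires some small fraction of the dissipation to occur at high modes, whereas (i) locates almost all of it.

\subsection{Application to the stochastic Navier--Stokes equations}

In this subsection $d=3$ and $f=0$. As in \cite{FGHR}, the noise $W=\sum_jh_j\beta_j$ has a $\mathbb G$-invariant law, the $\beta_j$ are independent Brownian motions, $h_j\in H$, and
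\[
\epsilon_0=\tfrac12\sum_j\|h_j\|^2\ \le\ \zeta_0=\tfrac12\sum_j\|\nabla h_j\|^2<\infty .
\]
We call such a noise \emph{admissible}. Let $\PG(\nu)\subset\cP$ be the set of weak limits on $H$, along subsequences, of $\mathbb G$-invariant stationary measures $\mu_n$ of the Galerkin truncations to $|k|\le n$. The energy balance gives $\nu\mu_n[\|\nabla u\|^2]\le\epsilon_0$, so $\epsilon\le\epsilon_0$ on $\PG(\nu)$. In this subsection $\cM$ consists of pairs $(\mu,\nu)$ with $\mu\in\PG(\nu)$.

\begin{corollary}\label{wad}
If $\cM$ has a scaling law, then $\nu\mu[\|u\|^2]\to0$ as $\nu\to0$. If $\alpha=2/3$ and $\ell$ is either $\eta$ or $\nu^{3/4}$, then $\epsilon\asymp1$. In particular, these two choices of $\ell$ define the same K41 law.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{necessary}(iii) and $\nu Z\le\epsilon_0$. Part (i) reads $\epsilon\gtrsim\epsilon^{1/3}$ if $\ell=\eta$, and $\epsilon\gtrsim1$ if $\ell=\nu^{3/4}$.
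\end{proof}

Both choices of $\ell$ are used in \cite{FGHR}, where their equivalence is conditional on a lower bound for $\epsilon$. The first conclusion of the corollary is the hypothesis under which the $4/5$ law is proved in \cite{BCPW}.

We turn to the vortex stretching
\[
\Sigma(u)=\int\big\langle S_u\Curl u,\Curl u\big\rangle\,dx,\qquad S_u=\tfrac12(\nabla u+\nabla u^T).
\]
The inequality $\mu[\Sigma]\gtrsim\epsilon^{3/2}\nu^{-3/2}$ is deduced from K41 in \cite{FGHR} assuming that $\sup_n\mu_n[\|\nabla u\|^p]<\infty$ for some $p>3$. We avoid this by using a weight of the kind introduced by Foias, Guillop\'e and Temam \cite{FGT}. Write
\[
Y=\|\nabla u\|^2,\qquad P=\|\Delta u\|^2,\qquad\chi_R(y)=(1+y/R)^{-3}.
\]

\begin{theorem}\label{enstrophy}
For every $\mu\in\PG(\nu)$ and $R>0$, the function $\chi_R(Y)\Sigma$ is $\mu$-integrable and
\begin{equation}\label{weighted}
\nu\mu[\chi_R(Y)P]\le\mu[\chi_R(Y)\Sigma]+\zeta_0 .
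\end{equation}
Consequently $\nu\mu[P]+\mu[\Sigma^-]\le\mu[\Sigma^+]+\zeta_0$, as an inequality in $[0,\infty]$.
\end{theorem}

\begin{proof}
Recall that $\Sigma(u)=\langle(u\cdot\nabla)u,\Delta u\rangle$. A Galerkin solution therefore satisfies
\[
dY=2(\Sigma-\nu P+\zeta_n)\,dt-2\langle\Delta u,dW\rangle,\qquad0\le\zeta_n\le\zeta_0 .
\]
Apply It\^o's formula to $\int_0^Y\chi_R(y)\,dy$ along a stationary solution. For fixed $n$ all the coefficients are bounded. The second order term is nonpositive because $\chi_R'\le0$. Taking expectations gives \eqref{weighted} for $\mu_n$.

Write $\chi=\chi_R(Y)$. The Sobolev and interpolation inequalities give $|\Sigma|\le C\|\nabla u\|_{L^3}^3\le CY^{3/4}P^{3/4}$. Since $\chi Y^3\le R^3$, it follows that
\[
\chi|\Sigma|\le\tfrac\nu2\chi P+C_\nu R^3,\qquad|\chi\Sigma|^{4/3}\le CR\,\chi P .
\]
By the first inequality $\mu_n[\chi P]$ is bounded in $n$. By the second, $\chi\Sigma$ is uniformly integrable under the measures $\mu_n$.

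The bounds on $\mu_n[Y]$ and $\mu_n[\chi P]$ show that $P$ is bounded in probability. Hence the $\mu_n$ are tight on $H^{3/2}$, and the subsequence defining $\mu$ converges weakly there. On $H^{3/2}\subset W^{1,3}$ the function $\chi\Sigma$ is continuous, and $\chi P$ is nonnegative and lower semicontinuous. So \eqref{weighted} passes to the limit. For the last claim, move $\mu[\chi\Sigma^-]$ to the left and let $R\to\infty$ by monotone convergence.
\end{proof}

\begin{corollary}\label{stretch}
If $\cM$ has the K41 law, there is $c>0$ such that, for small $\nu$,
\[
\liminf_{R\to\infty}\mu[\chi_R(Y)\Sigma]\ge c\,\epsilon^{3/2}\nu^{-3/2}.
\]
Moreover $\mu[\Sigma]\ge c\,\epsilon^{3/2}\nu^{-3/2}$ whenever $\mu[\Sigma]$ is defined, that is, unless $\mu[\Sigma^+]=\mu[\Sigma^-]=\infty$.
\end{corollary}

\begin{proof}
Theorem~\ref{necessary}(ii) gives $\nu\mu[P]\gtrsim\epsilon\eta^{-2}=\epsilon^{3/2}\nu^{-3/2}$. By Corollary~\ref{wad} this tends to infinity, so it absorbs $\zeta_0$ in Theorem~\ref{enstrophy}.
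\end{proof}

\section{Necessary and sufficient conditions for K41}\label{sec:equiv}

Three conditions on the rescaled fields $r^{-1/3}u(r\,\cdot)$ are considered in \cite{FGHR}. In the original variables they are the statements below, with $\alpha=2/3$ and $\ell=\nu^{3/4}$. The implications (C)$\Rightarrow$(A)$\Rightarrow$(B) are proved there. A comparison of two scales closes the circle.

\begin{theorem}\label{equiv}
Let $\cM\subset\cP\times\R_+$, $\ell$ and $\alpha\in(0,2)$ be given. If one of the following holds on an inertial range, then each of them does:
\begin{enumerate}
\item[(A)] $S_2(r)\asymp r^\alpha$;
\item[(B)] $F(r)\asymp r^\alpha$;
\item[(C)] $F(r)\lesssim r^\alpha$ and $r^2Z(1/(2r))\gtrsim r^\alpha$.
\end{enumerate}
More precisely, if (B) holds on $[r_1,r_2]$, then (A) and (C) hold on $[r_1,r_2/(2\Lambda)]$, where $\Lambda$ depends only on $\alpha$ and the constants in (B).
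\end{theorem}

\begin{proof}
Lemma~\ref{fourier} gives (C)$\Rightarrow$(A) on the same interval, and (A)$\Rightarrow$(B) after halving its upper end. Suppose that $cr^\alpha\le F(r)\le Cr^\alpha$ on $[r_1,r_2]$. Splitting the modes at $|k|=1/(2r)$, we find for $\Lambda\ge1$ that
\[
F(2\Lambda r)\le4\Lambda^2r^2Z(1/(2r))+F(2r).
\]
Choose $\Lambda$ with $c\Lambda^\alpha=2C$. Then $4\Lambda^2r^2Z(1/(2r))\ge C(2r)^\alpha$ on $[r_1,r_2/(2\Lambda)]$, which gives (C).
\end{proof}

These conditions do not hold for every admissible noise. It is observed in \cite{BCPW} that a noise on a single mode produces a laminar flow. Beltrami fields give an isotropic example of the same kind.

\begin{proposition}\label{beltrami}
There is a smooth nonzero admissible noise for which $\{(\mu,\nu):\mu\in\PG(\nu)\}$ has no scaling law.
\end{proposition}

\begin{proof}
The space $E_+=\{u\in H:\Curl u=u\}$ has dimension six and is $\mathbb G$-invariant. Let $W$ be a standard Brownian motion in $E_+$. For $u\in E_+$ we have $-\Delta u=u$ and $(u\cdot\nabla)u=\nabla|u|^2/2$. The centred Gaussian measure $\mu$ on $E_+$ with covariance $(2\nu)^{-1}\mathrm{Id}$ is therefore stationary for every Galerkin truncation. It satisfies $\nu\mu[\|u\|^2]=3$, so Corollary~\ref{wad} excludes a scaling law.
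\end{proof}

\section{A Navier--Stokes flow with the K41 law}\label{sec:model}

Write $(x,y)$ for the first two coordinates. Let $\cE$ be the span of the four horizontal shear flows
\[
(\sin y,0),\quad(\cos y,0),\quad(0,\sin x),\quad(0,\cos x),
\]
regarded also as 3D fields with vanishing third component. In this section
\begin{equation}\label{noise}
W(t)=\big(0,\ 0,\ \beta_1(t)\cos x+\beta_2(t)\sin x\big).
\end{equation}
Given a stationary solution $u$ of \eqref{NS}, apply to $(u,f,W)$ an independent, uniformly distributed element of $\mathbb G$. The result is again a stationary solution, and its force has a $\mathbb G$-invariant law that does not depend on $\nu$. We call the law of its velocity at a fixed time the \emph{symmetrised law} of $u$. This operation does not change $F_r(u)$ or $\|\nabla u\|$.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$ and $\lambda>0$. There are a stationary process $f$ with smooth paths in $\cE$, independent of $W$, and constants $\delta,\nu_0>0$, such that
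\[
\E\|f(0)\|\le\lambda,\qquad\mathbb P(f(0)\ne0)\le\lambda,
\]
and the following holds. For every $\nu\in(0,\nu_0]$, equation \eqref{NS} with the noise \eqref{noise} has a stationary solution, smooth in space, whose symmetrised law $\mu_\nu$ belongs to $\cP$ and satisfies
\begin{gather}
\epsilon=\tfrac12+O(\nu),\qquad\nu\mu_\nu[\|u\|^2]\lesssim\nu^\delta,\label{main1}\\
S_2(r)\asymp\min\{r^2/\nu,\ r^\alpha\}\qquad\text{for }0<r\le\nu^{\frac1{2-\alpha}-\delta}.\label{main2}
\end{gather}
In particular, for $\alpha=2/3$ the family $\{(\mu_\nu,\nu)\}$ has the K41 law, with $R_0(\nu)\asymp\nu^{-\delta}$.
\end{theorem}

As in \cite{BD}, the third component of the velocity will be a passive scalar carried by the first two. The horizontal flow consists of bursts. Each burst takes the scalar to a frequency $N$ for a time $\tau$ and then brings it back. It has almost no lasting effect if $\nu N^2\tau\ll1$, and it dissipates a large part of the scalar if $\nu N^2\tau\gtrsim1$. The viscosity thus selects which bursts matter, and one force can serve for all $\nu$. The choice $\tau=N^{-\alpha}$ produces the exponent $\alpha$.

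Alternating sine shears go back to Pierrehumbert \cite{Pier}, and mixing followed by unmixing is used in \cite{CCS,Ches}. The idea of obtaining a power law by averaging transient events in time appears in Lundgren's vortex model \cite{Lund}.

\subsection{Bursts}\label{sec:bursts}

Fix an integer $L\ge2$ and a smooth nondecreasing $\varphi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. A \emph{burst} with frequency $N\ge1$ and duration $\tau$ is a smooth path $D:[0,\tau]\to\cE$, whose derivative $D'$ is used as a velocity field. Its \emph{amplitude} is $A=N^{1/L}$. It starts from $D(0)=0$ and is made of steps of equal duration $\tau'$.

Let $1\le l\le L$ and $h\in\{\sin,\cos\}$. Put $V_{l,h}=(h(y),0)$ for odd $l$, and $V_{l,h}=(0,h(x))$ for even $l$. The step $(l,h,+)$ adds the term $A\varphi(t/\tau')V_{l,h}$ to $D$, where $t$ is the time since the step began. The step $(l,h,-)$ removes this term again, with the profile $A\varphi(1-t/\tau')$. We call $l$ the \emph{depth} of the step. Let $\mathsf w_{L+1}$ be the empty word and define
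\[
\mathsf w_l=(l,\sin,+)\ \mathsf w_{l+1}\ (l,\sin,-)\ (l,\cos,+)\ \mathsf w_{l+1}\ (l,\cos,-).
\]
The burst consists of $\mathsf w_1$, followed by $\mathsf w_1$ with the two coordinates exchanged. The number of steps depends only on $L$, and it determines $\tau'$.

By construction $D$ vanishes near both ends of $[0,\tau]$, and $\|\partial_t^mD\|_\infty\lesssim A\tau^{-m}$ for $m\le2$. At each time the flow map of $D'$ is a composition of at most $L$ shears of amplitude at most $A$. Hence this map and its inverse have derivatives of order $m$ bounded by $C_mN^m$. At time $\tau$ the flow map is the identity.

The next lemma says that a burst acts on a scalar almost like the heat semigroup. It is proved in the Appendix.

\begin{lemma}\label{burst}
There are $c_*,N_1>0$, depending only on $L$ and $\varphi$, with the following property. Consider a burst and put $I=\nu N^2\tau$. Let $\cL=\partial_t+v\cdot\nabla-\nu\Delta$, where $\|v-D'\|_\infty\le C_1\nu A$. For every smooth $g$ on the 2-torus there is a smooth function $\bT$ of $(t,x,y)$, linear in $g$, such that $\bT(0)=g$, $\bT(\tau)=e^{c_*I\Delta}g$, and:
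\begin{enumerate}
\item[(a)] $\|\bT\|_\infty\le\|g\|_\infty$, and if $I\le1$ then $\|\nabla\bT\|_\infty\lesssim N\|g\|_{C^2}$;
\item[(b)] $\int_0^\tau\|\cL\bT\|\,dt\lesssim A^{-1}I(1+I)^2\|g\|_{C^4}$;
\item[(c)] if $g=e^{ix}$, $I\le1$ and $N_1\le N\le1/r$, then $\int_0^\tau F_r(\bT)\,dt\gtrsim r^2N^2\tau$.
\end{enumerate}
The implied constants depend only on $L,\varphi,C_1$.
\end{lemma}

\subsection{The force and the solution}

Put $\beta=2-\alpha$ and $\ell=\nu^{1/\beta}$. Since $\alpha<1$, we can choose numbers $a,\gamma$, then the integer $L$, and then $q>1$, such that
\begin{equation}\label{param}
\begin{gathered}
\frac\alpha\beta<a<\gamma<1,\qquad\frac1L<\alpha,\qquad a+\frac2L<\gamma,\qquad\frac1{2L}<1-\gamma,\\
3(q-1)<\frac1{2L},\qquad\frac{\gamma+a}q>\gamma+\frac\alpha\beta .
\end{gathered}
\end{equation}
Set $\kappa=\frac12(1-\gamma)(1-1/q)$.

A \emph{train} of size $M\ge1$ is the following sequence of consecutive bursts. First come the \emph{ordinary} bursts, with $\tau=N^{-\alpha}$ and $N=1,2,4,\dots$, for as long as $N^\beta\le M^{1-\kappa}$. Then comes one \emph{closing} burst, with $N=M^{(1+a)/2}$ and $\tau=M^{-a}$.

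The quantity $N^2\tau$ equals $M$ for the closing burst, and its sum over the ordinary bursts is $O(M^{1-\kappa})$. Since $a>\alpha/\beta$, every burst of the train has $N\le M$ and $M^{-a}\le\tau\le N^{-\alpha}$. Summing over the train gives
\begin{equation}\label{sums}
\sum\tau\le\sum A\tau\le T_0,\qquad\sum A^2/\tau\lesssim M^{a+2/L},
\end{equation}
with $T_0$ independent of $M$.

Let $\sigma$ be uniformly distributed on $[0,1]$ and put
\[
M_n=\exp(q^{n+\sigma}),\qquad p_n=M_n^{-\gamma},\qquad n\ge n_0 .
\]
Thus $M_{n+1}=M_n^q$. A convergent sum of a fixed nonzero power of the $M_n$ is comparable to its largest term. Here and below all constants are uniform in $\sigma$. We take $n_0$ so large that $\sum p_n\le\min\{\frac12,\lambda\}$.

Divide the time axis into \emph{slots} of length $T_0$, with an independent uniform offset. Given $\sigma$, fill the slots independently. With probability $p_n$ a slot has \emph{level} $n$, which means that a train of size $M_n$ starts at its left end. With the remaining probability it is empty. Setting $D=0$ outside the bursts, we obtain a stationary process $D$ with smooth paths in $\cE$. The drift is
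\[
f=D''.
\]
By \eqref{sums} and \eqref{param},
\begin{equation}\label{cost}
\E\|D\|^2+\E\|D'\|^2+\E\|f\|\lesssim\E\sum_{n\ge n_0}M_n^{a+2/L-\gamma}<\infty .
\end{equation}
Increasing $n_0$, we ensure that $\E\|f\|\le\lambda$.

Now let $\nu\le1$ and define
\[
v(t)=\int_{-\infty}^te^{-\nu(t-s)}f(s)\,ds=D'(t)-\nu D(t)+\nu^2\int_{-\infty}^te^{-\nu(t-s)}D(s)\,ds .
\]
The integral of $\|D\|_\infty$ over any slot is bounded, by \eqref{sums}, so the last term is $O(\nu)$ surely. Hence
\begin{equation}\label{leftover}
\|v-D'\|_\infty\lesssim\nu A\ \text{ in a burst},\qquad\|v\|_\infty\lesssim\nu\ \text{ outside the bursts},\qquad\E\|v\|^2\lesssim1 .
\end{equation}
Every $v=(v_1(y),v_2(x))\in\cE$ satisfies $-\Delta v=v$ and $(v\cdot\nabla)v=-\nabla(v_1'v_2')$. So $v$ solves the 2D Navier--Stokes equations with force $f$.

Let $U(t,s)$ be the propagator of $\cL=\partial_t+v\cdot\nabla-\nu\Delta$. The energy identity gives
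\begin{equation}\label{energy}
2\nu\int_s^\infty\|\nabla U(t,s)g\|^2dt\le\|g\|^2 .
\end{equation}
If $g$ has zero mean, equality holds and $\|U(t,s)g\|\le e^{-\nu(t-s)}\|g\|$. Define
\[
\vartheta(t)=\int_{-\infty}^tU(t,s)\big(\cos x\,d\beta_1(s)+\sin x\,d\beta_2(s)\big),
\]
which is a Wiener integral conditionally on $D$. Then $u=(v,\vartheta)$ is a stationary solution of \eqref{NS}. For a given path of $D$, the operator $U(t,t-1)$ maps $L^2$ boundedly into every Sobolev space. Hence $u(t)$ is almost surely smooth.

Let $\Theta(t)=U(t,0)e^{ix}$. As in \cite{BBP}, the It\^o isometry and the stationarity of $v$ give
\begin{equation}\label{ito}
\E F_r(\vartheta)=\E J,\qquad\text{where }J=\int_0^\infty F_r(\Theta(t))\,dt\le\frac{r^2}{2\nu}.
\end{equation}
In the same way $\nu\E\|\nabla\vartheta\|^2=\frac12$. It follows that $\mu_\nu\in\cP$ and $\epsilon=\frac12+O(\nu)$.

\subsection{An approximate solution}

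From now on $\nu$ is small, and $\delta$ denotes a positive exponent, depending only on the parameters in \eqref{param}, that may decrease from line to line. Let $n=n(\nu,\sigma)$ be defined by $M_{n-1}<1/\nu\le M_n$. Then
\begin{equation}\label{window}
M_{n-1}\ge\nu^{-1/q},\qquad1\le\nu M_n\le\nu^{1-q}.
\end{equation}
Number the slots so that slot $0$ contains the time $0$, and let $t_1$ be its right end. Let $M_*$ be the size of its train, and let $K$ be the frequency of the burst in progress at time $0$. Each is set equal to $1$ if there is no such train or burst. Then $K\le M_*$. Since $\tau N^{2\alpha}\le1/\tau$ for every burst, \eqref{sums} gives
\begin{equation}\label{moments}
\E K^{2\alpha}<\infty,\qquad\E M_*^{\gamma/2}\le1+\E\sum_mM_m^{-\gamma/2}<\infty .
\end{equation}
Write $\E'$ for the expectation given $\sigma$, the offset and the content of slot $0$. Under $\E'$ the slots $j\ge1$ are independent and identically distributed.

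We define an approximation $\bT$ of $\Theta$. On $[0,t_1]$, let it solve $\partial_t\bT+D'\cdot\nabla\bT=0$ with $\bT(0)=e^{ix}$. Complete bursts have trivial flow, so only the bursts in progress at times $0$ and $t$ affect $\bT(t)$. With \eqref{leftover} this gives
\begin{equation}\label{slot0}
\|\nabla\bT\|_\infty\lesssim M_*^2,\qquad\|\cL\bT\|_\infty\lesssim\nu M_*^4\qquad\text{on }[0,t_1].
\end{equation}
Moreover $g_0=\bT(t_1)$ has zero mean and $\|g_0\|_{C^m}\lesssim K^m$ for $0\le m\le4$.

After $t_1$, keep $\bT$ constant in time outside the bursts, and continue it through each burst by Lemma~\ref{burst}. Do this until the first slot $j\ge1$ of level greater than $n$. From the beginning of that slot onwards, set $\bT=0$.

To each slot $j\ge1$ we attach a damping factor $\rho_j$ and an error $e_j$. If its level exceeds $n$, put $\rho_j=0$ and $e_j=1$. Otherwise put
\[
\rho_j=\exp\Big(-c_*\sum I\Big),\qquad e_j=\nu+\sum A^{-1}I(1+I)^2,
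\]
where the sums run over the bursts of the slot. Let $b_j=\rho_1\cdots\rho_{j-1}$ and $\Gamma=\E'[1-\rho_1]$. Then $b_j$ is independent of slot $j$, and
\begin{equation}\label{geom}
\E'\sum_{j\ge1}b_j=\frac1\Gamma,\qquad\frac1{2\Gamma}\le\E'\sum_{j\ge1}b_j^2\le\frac1\Gamma .
\end{equation}
In slot $j$, outside the bursts and at the start of each burst, $\bT$ is either $0$ or $e^{s\Delta}g_0$ with $e^{-s}\le b_j$. On functions with zero mean, $e^{s\Delta}$ has norm $O(e^{-s})$ in $L^\infty$. At those times we therefore have
\begin{equation}\label{Cm}
\|\bT\|_{C^m}\lesssim b_jK^m,\qquad0\le m\le4 .
\end{equation}
Finally, put
\[
\tT=\bT\,\mathbf 1_{t\ge t_1},\qquad X^2=2\nu\int_0^\infty\|\nabla(\Theta-\tT)\|^2dt,\qquad\widetilde J=\int_0^\infty F_r(\tT)\,dt .
\]
By the triangle inequality,
\begin{equation}\label{compare}
\big|J^{1/2}-\widetilde J^{1/2}\big|\le rX/\sqrt{2\nu}.
\end{equation}

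\begin{lemma}\label{error}
We have $\Gamma\asymp p_n+\nu p_{n-1}M_{n-1}$, $\ \nu/\Gamma\lesssim\nu^\delta$, and $\E'X\lesssim M_*^4\nu^\delta$.
\end{lemma}

\begin{proof}
A slot of level $m$ has $1-\rho_j\asymp\min\{1,\nu M_m\}$. Summing against $p_m$ gives the first claim. It implies $\nu/\Gamma\lesssim M_{n-1}^{\gamma-1}$, and the second claim follows from \eqref{window}.

By Duhamel's formula, $\Theta-\bT$ is generated by the source $-\cL\bT$ and by the single jump of $\bT$ to $0$. Apply \eqref{energy} and Minkowski's inequality to these terms. Using \eqref{leftover}, \eqref{slot0}, \eqref{Cm} and Lemma~\ref{burst}(b), we obtain
\[
X\lesssim M_*^4\Big(\sqrt\nu+\sum_{j\ge1}b_je_j\Big).
\]
The term $\sqrt\nu$ covers slot $0$, including the difference between $\bT$ and $\tT$. By \eqref{geom}, it remains to show that $\E'e_1\lesssim\nu^\delta\Gamma$.

The term $\nu$ in $e_1$ has just been treated. The levels above $n$ contribute $O(p_{n+1})$, and $p_{n+1}=p_nM_n^{-\gamma(q-1)}\le p_n\nu^\delta$. A burst of level $m\le n$ has $I\le\nu^{1-q}$ and $A\ge(N^2\tau)^{1/(2L)}$. These bursts therefore contribute at most a constant times
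\[
\nu^{2(1-q)}\sum_{m\le n}p_m\,\nu M_m^{1-\frac1{2L}}\lesssim\nu^{2(1-q)}p_n\,\nu M_n^{1-\frac1{2L}}\le p_n\,\nu^{\frac1{2L}-3(q-1)}.
\]
The first inequality uses $\gamma+\frac1{2L}<1$. The last exponent is positive by \eqref{param}.
\end{proof}

\subsection{The scaling law}

\begin{proposition}\label{twosided}
There is $\delta>0$ such that $\E J\asymp r^\alpha$ for small $\nu$ and $\ell\le r\le\ell\nu^{-\delta}$.
\end{proposition}

\begin{proof}
Let $\ell\le r\le\nu^{1/4}$. The condition $r\ge\ell$ means that $r^\alpha\le r^2/\nu$.

\medskip\noindent\textbf{Step 1: upper bound.}
By Lemma~\ref{burst}(a) and \eqref{Cm}, a burst in slot $j$ contributes $O(b_j^2\tau)$ to $\widetilde J$. If it has $I\le1$, it also contributes $O(b_j^2K^4r^2N^2\tau)$. We use \eqref{geom} and split $\E'\widetilde J$ into four parts.

The time outside the bursts contributes $O(K^2r^2/\Gamma)$. By Lemma~\ref{error} this is $O(K^2\nu^\delta r^2/\nu)$.

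All bursts of level at most $n-2$, and the ordinary bursts of level $n-1$, have $I\le1$. Since $p_{n-2}M_{n-2}=p_{n-1}M_{n-1}^{1-2\kappa}$, they contribute at most a constant times
\[
\frac{K^4r^2}\Gamma\,p_{n-1}M_{n-1}^{1-\kappa}\lesssim K^4M_{n-1}^{-\kappa}\,\frac{r^2}\nu\le K^4\nu^\delta\,\frac{r^2}\nu .
\]

The closing bursts of levels $n-1$ and $n$ contribute at most a constant times
\[
\frac{p_{n-1}M_{n-1}^{-a}}{p_n}=M_n^{\gamma-(\gamma+a)/q}\le M_n^{-\alpha/\beta}\le\ell^\alpha\le r^\alpha .
\]

An ordinary burst of level $n$ with $N\le1/r$ has $I=\nu N^\beta\le1$. So the ordinary bursts of level $n$ contribute at most a constant times
\[
\frac{p_n}\Gamma\sum_{N=1,2,4,\dots}N^{-\alpha}\min\{1,K^4r^2N^2\}\lesssim K^{2\alpha}r^\alpha .
\]

By \eqref{compare} when $X\le1$, and by \eqref{ito} when $X>1$, we have $J\le2\widetilde J+Xr^2/\nu$. Combine this with the four bounds and Lemma~\ref{error}, and use \eqref{ito} again when $M_*^4\nu^\delta>1$. The result is
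\[
\E'J\lesssim K^{2\alpha}r^\alpha+\min\{1,M_*^4\nu^\delta\}\,r^2/\nu .
\]
The minimum is at most $(M_*^4\nu^\delta)^{\gamma/8}$. By \eqref{moments}, and with a smaller $\delta$,
\begin{equation}\label{upper}
\E J\lesssim r^\alpha+\nu^\delta r^2/\nu .
\end{equation}

\medskip\noindent\textbf{Step 2: lower bound.}
Consider the event that slot $0$ is empty and
\begin{equation}\label{plateau}
M_n^{1-2\kappa}\le1/\nu\le M_n^{1-\kappa}.
\end{equation}
Since $1-2\kappa>1/q$, any integer $n$ satisfying \eqref{plateau} equals $n(\nu,\sigma)$. The condition says that $n+\sigma$ lies in a given interval of length $\log_q\frac{1-\kappa}{1-2\kappa}\in(0,1)$. Hence the event has probability bounded below, uniformly for small $\nu$. This is the purpose of the random parameter $\sigma$.

We work on this event. Then $g_0=e^{ix}$ and $M_*=1$. Moreover
\[
\nu p_{n-1}M_{n-1}\le M_n^{2\kappa-1+(1-\gamma)/q}=p_n,
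\]
so $\Gamma\asymp p_n$. Let $N$ be the power of $2$ in $(1/(2r),1/r]$. We have $N\ge N_1$ for small $\nu$, and $N^\beta\le1/\nu\le M_n^{1-\kappa}$. Thus a train of level $n$ contains the ordinary burst of frequency $N$, and this burst has $I\le1$. The preceding bursts of the train have $\sum I\lesssim1$.

If slot $j$ has level $n$, then $\bT$ therefore enters this burst as $be^{ix}$ with $b\gtrsim b_j$. By Lemma~\ref{burst}(c),
\[
\widetilde J\ge J_0:=c\,r^\alpha\sum_{j\ge1}b_j^2\,\mathbf 1\{\text{slot $j$ has level $n$}\}.
\]
From \eqref{geom} we get $\E'J_0\gtrsim r^\alpha p_n/\Gamma\gtrsim r^\alpha$. Each slot of level $n$ has $\rho_j\le e^{-c_*}$, so $J_0\lesssim r^\alpha\le r^2/\nu$ surely. It follows that
\[
J\ge\tfrac12J_0-CXr^2/\nu .
\]
Indeed, for $X\le1$ this comes from \eqref{compare}, and for $X>1$ the right side is negative if $C$ is large. Integrating over the event and using Lemma~\ref{error}, we obtain
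\begin{equation}\label{lower}
\E J\ge c\,r^\alpha-C\nu^\delta r^2/\nu .
\end{equation}

\medskip\noindent\textbf{Step 3.}
Fix $\delta\le1$ for which \eqref{upper} and \eqref{lower} hold, and let $\ell\le r\le\ell\nu^{-\delta/4}$. Since $\beta<2$, we have $r\le\nu^{1/4}$ and
\[
\nu^\delta r^2/\nu=\nu^\delta(r/\ell)^\beta r^\alpha\le\nu^{\delta/2}r^\alpha .
\]
The error terms are therefore negligible for small $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The solution has been constructed and $\epsilon$ computed. By \eqref{leftover} and \eqref{ito}, $F(r)=\E J+O(r^2)$. So Proposition~\ref{twosided} gives condition (B) on $[\ell,\ell\nu^{-\delta}]$. By Theorem~\ref{equiv}, conditions (A) and (C) hold on this interval after decreasing $\delta$. This proves \eqref{main2} for $r\ge\ell$, and shows that $Z(1/\ell)\gtrsim\ell^{\alpha-2}=1/\nu$. For $r\le\ell$, Lemma~\ref{fourier} then yields
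\[
r^2/\nu\lesssim r^2Z(1/r)\lesssim S_2(r)\le4r^2Z\lesssim r^2/\nu .
\]
The second part of \eqref{main1} follows from Theorem~\ref{necessary}(iii). Finally, for $\alpha=2/3$ we have $\ell=\nu^{3/4}\asymp\eta$.
\end{proof}

\begin{remark}
Theorem~\ref{main} has no analogue in 2D, nor for the Stokes equations, by Marchioro's argument \cite{March}. In those cases $\|\nabla u\|^2-\|u\|^2=\sum(|k|^2-1)|\hat u(k)|^2$ is affected neither by the nonlinearity nor by a force on the modes $|k|=1$. It decays exponentially, so it vanishes for a stationary solution. Then $\mu[\|u\|^2]=Z$, and Theorem~\ref{necessary} excludes a scaling law.
\end{remark}

\begin{remark}
The drift cannot be dropped within the class of flows depending on two variables. Suppose that $f=0$ and $0<\zeta_0<\infty$. If the horizontal noise is nonzero, the 2D balance laws recalled in \cite{FGHR} say that $\nu\mu[\|\nabla v\|^2]$ and $\nu\mu[\|\Delta v\|^2]$ are positive constants. By interpolation, $\nu\mu[\|v\|^2]\gtrsim1$. If the horizontal noise vanishes, then $v=0$ and $\vartheta$ solves the stochastic heat equation, so $\nu\mu[\|\vartheta\|^2]\gtrsim1$. In both cases Theorem~\ref{necessary}(iii) excludes a scaling law.
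\end{remark}

\appendix
\section{Proof of Lemma~\ref{burst}}

We treat the first half of the burst, and construct $\bT$ leading from $g$ to $e^{c_*I\partial_x^2}g$. The second half is the same with the coordinates exchanged. Since $e^{s\partial_x^2}$ does not increase $C^m$ norms, the two halves together prove the lemma.

\medskip\noindent\textbf{Step 1: Lagrangian coordinates.}
During a step of depth $l$ we have $D=\sum_{i\le l}A_iV_{i,h_i}$. Here $h_i\in\{\sin,\cos\}$, $A_i=A$ for $i<l$, and $A_l=A_l(t)\in[0,A]$. For a particle that starts the burst at $(z_0,z_1)$ and moves with velocity $D'$, define
\begin{equation}\label{rec}
z_{i+1}=z_{i-1}+A_ih_i(z_i),\qquad1\le i\le l .
\end{equation}
Its current coordinates are $z_l$ and $z_{l+1}$, in some order. We regard all the $z_i$ as functions of time and current position, with values in $\R/2\pi\mathbb Z$. During the step, $z_0,\dots,z_l$ are constant along trajectories. Solving \eqref{rec} for $z_{i-1}$ and using downward induction, we get for $0\le i\le l$
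\begin{equation}\label{zbounds}
|\nabla z_i|\lesssim A^{l-i},\qquad|\nabla^2z_i|\lesssim A^{2(l-i)-1},
\end{equation}
and
\[
\nabla z_0=(-1)^l\prod_{i=1}^lA_ih_i'(z_i)\ \nabla z_l+O(A^{l-1}).
\]
Put $Q=\prod_{i=1}^LA_i^2h_i'(z_i)^2$ during the steps of depth $L$, and $Q=0$ during the others. Since $A^L=N$ and $|\nabla z_l|=1$, at all times
\begin{equation}\label{Q}
\big||\nabla z_0|^2-Q\big|\lesssim N^2/A .
\end{equation}

\medskip\noindent\textbf{Step 2: the accumulated damping.}
Let $\psi$ solve $(\partial_t+D'\cdot\nabla)\psi=\nu Q$ with $\psi(0)=0$, and set $c_*=2(\tau'/\tau)\int_0^1\varphi^2$. We claim that, along a trajectory, a block $(l,h_l,+)\,\mathsf w_{l+1}\,(l,h_l,-)$ increases $\psi$ by
\[
c_*I\prod_{i\le l}h_i'(z_i)^2 .
\]
For $l=L$ this follows from the definition of $Q$. Suppose it holds for $l$. The word $\mathsf w_l$ consists of two such blocks, with $h_l=\sin$ and $h_l=\cos$, and the value of $z_l$ is the same in both. Since $\cos^2+\sin^2=1$, the word increases $\psi$ by $c_*I\prod_{i<l}h_i'(z_i)^2$. This is the claim for $l-1$.

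In particular, at the end of $\mathsf w_1$ the function $\psi$ equals the \emph{constant} $c_*I$. During a step of depth $l$, it is a sum of boundedly many terms, each a bounded time-dependent multiple of $I$ times a product of squared sines and cosines of $z_1,\dots,z_l$. These terms do not involve $z_0$. So \eqref{zbounds} gives
\begin{equation}\label{psi}
0\le\psi\le c_*I,\qquad|\nabla\psi|\lesssim IN/A,\qquad|\nabla^2\psi|\lesssim IN^2/A^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: proof of (a) and (b).}
Let $G(s,\cdot)=e^{s\partial_x^2}g$ and define
\[
\bT=G(\psi,z_0,z_1).
\]
This has the required initial and final values. The function $G$ is bounded by $\|g\|_\infty$. Its first derivatives in $(s,x,y)$ are bounded by $\|g\|_{C^2}$, and its second derivatives by $\|g\|_{C^4}$. Hence (a) follows from \eqref{zbounds} and \eqref{psi}. The same bounds and the chain rule give
\begin{align*}
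(\partial_t+D'\cdot\nabla)\bT&=\nu Q\,\partial_x^2G,\\
\nu\Delta\bT&=\nu|\nabla z_0|^2\,\partial_x^2G+O\big(\nu N^2A^{-1}(1+I)^2\|g\|_{C^4}\big),\\
|(v-D')\cdot\nabla\bT|&\lesssim\nu AN(1+I)\|g\|_{C^2}.
\end{align*}
We have $AN\le N^2/A$ because $L\ge2$. Using \eqref{Q} and integrating in time, we obtain (b).

\medskip\noindent\textbf{Step 4: proof of (c).}
For $g=e^{ix}$ we have $\bT=e^{iz_0-\psi}$. If $I\le1$, then $|\nabla\bT|\ge e^{-c_*}|\nabla z_0|$ and $|\nabla^2\bT|\lesssim N^2$. Since $D'$ is divergence free, Step~2 shows that $\iint Q=c_*N^2\tau$ over the first half of the burst. If $N_1$ is large, \eqref{Q} therefore gives, over the same time interval,
\[
\int\|\nabla\bT\|^2dt\ge cN^2\tau,\qquad\int\|\Delta\bT\|^2dt\le CN^4\tau .
\]
For $N\le1/r$ and $\Lambda\ge1$,
\[
\min\{1,r^2|k|^2\}\ge\frac{r^2}{\Lambda^2}\min\{\Lambda^2N^2,|k|^2\}\ge\frac{r^2}{\Lambda^2}\Big(|k|^2-\frac{|k|^4}{\Lambda^2N^2}\Big).
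\]
Hence $\int F_r(\bT)\,dt\ge\Lambda^{-2}(c-C\Lambda^{-2})\,r^2N^2\tau$. Choosing $\Lambda$ large proves (c). \qed

\end{document}
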